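\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Phase-locking with frustration]{Phase-locking from generic initial data for the Kuramoto model with frustration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complete phase-locking, frustration, majority ensemble, order parameter, Sakaguchi--Kuramoto model}

\begin{document}

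\begin{abstract}
We study $N$ globally coupled Kuramoto oscillators with nonidentical natural frequencies and a uniform frustration (phase lag) $\alpha$. Frustration destroys the gradient structure of the model, and phase-locking has been known only for initial phases confined to an arc or for identical oscillators. We remove both restrictions in the whole attractive range $|\alpha|<\pi/2$. If the initial order parameter $R_0$ is positive and the coupling strength exceeds $C_\alpha D(\Omega)R_0^{-3/2}$, where $D(\Omega)$ is the diameter of the natural frequencies and $C_\alpha$ is independent of $N$, then the solution phase-locks exponentially fast. Above the coupling strength $C_\alpha N^{3/4}D(\Omega)$, a single phase-locked state attracts almost every initial configuration. Above $C_\alpha D(\Omega)$, it attracts uniformly random initial phases with probability tending to one as $N\to\infty$. We also prove entrainment for time-dependent frequencies, which allows for small inertia, delay and nonuniform coupling.
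\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to solve the complete synchronization problem for the Kuramoto model with frustration, for generic initial data. The model was introduced by Sakaguchi and Kuramoto \cite{SK} and reads
\begin{equation}\label{SK}
\dot\theta_j=\nu_j+\frac{\kappa}{N}\sum_{l=1}^N\sin(\theta_l-\theta_j+\alpha),\qquad \theta_j(0)=\theta_j^0,\qquad 1\le j\le N.
\end{equation}
Here $\kappa>0$ is the coupling strength, $\nu_j$ is the natural frequency of the $j$-th oscillator, and $|\alpha|<\pi/2$ is the frustration. A nonzero $\alpha$ arises from transmission delays, and from resistive losses in power networks \cite{DB}. We write
\[
\Theta=(\theta_j),\qquad \Omega=(\nu_j),\qquad D(\Theta)=\max_{j,l}|\theta_j-\theta_l|,\qquad \av{f}=\frac1N\sum_{j=1}^Nf_j,
\]
and use $D$ in the same way for other vectors. The restriction of $\Theta$ to an index set $\cA$ is $\Theta_\cA$. The order parameter is $R=|\av{e^{\ii\theta}}|$, and $R_0$ is its initial value.

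For $\alpha=0$, Ha and Ryoo \cite{HR} proved phase-locking from generic initial data by a scheme with three parts. Volume expansion drives almost every solution out of the region where $R$ is very small. The order parameter then grows until a majority of the oscillators gathers in a short arc. Finally, this majority holds together whatever the others do, and confines them. For $\alpha\ne0$, the results on nonidentical oscillators that we know of all assume that the initial phases lie in a suitable arc (see Section \ref{sec:prev}). This leaves two questions.

\begin{itemize}
\item (Q1): Does every initial configuration with $R_0>0$ phase-lock at large coupling, and can the coupling be chosen independently of $N$?
\item (Q2): Is there a finite coupling strength above which one phase-locked state attracts almost all initial configurations?
\end{itemize}

We answer both questions affirmatively for every $|\alpha|<\pi/2$. We follow the scheme of \cite{HR}. Its volume argument carries over directly, but three other ingredients fail when $\alpha\neq0$, and the new content of this paper lies in replacing them.

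First, $R$ can decrease even for identical oscillators. We correct $R^2$ by a term containing the second Fourier mode of the phases, and obtain a quantity with the required growth property (Lemma \ref{L:W}).

Second, a narrow majority need not contract at every instant, because the minority can pull it apart. We show that its total expansion over any time interval is bounded by a constant, and that it contracts on average. The constant depends neither on $N$ nor on how narrow the majority is (Proposition \ref{P:trap}).

Third, there is no potential, so bounded phase differences do not yield convergence through the {\L}ojasiewicz inequality. We prove instead an exponential dichotomy for the linearized flow (Lemma \ref{L:dich}). It gives an exponential rate and also identifies the generic limit.

Section \ref{sec:pre} collects the basic identities and earlier results, and Section \ref{sec:main} states our theorems. Section \ref{sec:trap} proves the stability of majority ensembles. Section \ref{sec:lock} shows that such ensembles form, and deduces complete phase-locking. Section \ref{sec:disp} treats initial data with small order parameter, and Section \ref{sec:concl} concludes.

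\section{Preliminaries}\label{sec:pre}

In this section we normalize the model, derive the two growth estimates used below, and review the literature.

\begin{definition}
A solution of \eqref{SK} is a \emph{phase-locked state} if all differences $\theta_j-\theta_l$ are constant. It exhibits \emph{complete phase-locking} if all these differences converge as $t\to\infty$. We identify phase-locked states that differ by a common rotation or by $2\pi$-shifts of individual phases. A phase-locked state is \emph{linearly unstable} if the Jacobian of \eqref{SK} at that state has an eigenvalue with positive real part.
\end{definition}

Throughout, $c=\cos\alpha>0$ and $s=\sin\alpha$. The letters $C$ and $\gamma$ denote large and small positive constants that depend only on $\alpha$ and may change from line to line. The same holds for the constants implicit in $O(\cdot)$, unless stated otherwise.

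\subsection{Order parameters}
We allow the $\nu_j$ to be continuous functions of time, and then write $D(\Omega)$ for $\sup_tD(\Omega(t))$. Set
\[
z_j=e^{\ii\theta_j},\qquad Z=\av z,\qquad Z_2=\av{z^2},\qquad H=e^{\ii\alpha}Z .
\]
We pass to the frame rotating with the midpoint of the natural frequencies and use $\kappa t$ as the time variable. Then \eqref{SK} becomes
\begin{equation}\label{norm}
\dot\theta_j=\Im(H\bar z_j)+\nu_j,\qquad |\nu_j|\le\delta:=\frac{D(\Omega)}{2\kappa},
\end{equation}
or equivalently $\dot z_j=\frac12(H-\bar Hz_j^2)+\ii\nu_jz_j$. Where $R>0$, we define
\[
H=Re^{\ii\phi},\qquad \psi_j=\theta_j-\phi,\qquad m_k=\av{e^{\ii k\psi}},\qquad \Delta=\av{\sin^2\psi}.
\]
Note that $m_1=Re^{-\ii\alpha}$, so that $\av{\cos\psi}=cR$ and $\av{\sin\psi}=-sR$.

For $\delta=0$ one finds $\frac{d}{dt}R^2=R^2(2c\Delta+s\Im m_2)$. The last term has no sign and can be of order $\sqrt\Delta$. To cancel it, we introduce
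\begin{equation}\label{Wdef}
W=|H|^2-s\Im\big(e^{\ii\alpha}\bar H^2Z_2\big),\qquad\text{which satisfies}\qquad (1-|s|)R^2\le W\le2R^2 .
\end{equation}

\begin{lemma}\label{L:W}
Along any solution of \eqref{norm}, wherever $R>0$,
\[
\dot W\ge(2c-4R)R^2\Delta-2R^4-6\delta R\sqrt\Delta-2\delta R^2 .
\]
\end{lemma}

\begin{proof}
Since $W$ is invariant under rotations, we may assume that $\phi=0$ at the instant considered. With $n=\av{\nu e^{\ii\psi}}$, we then have $H=R$, $Z_2=m_2$ and
\[
\dot H=\tfrac12Re^{\ii\alpha}(1-m_2)+\ii e^{\ii\alpha}n,\qquad \dot Z_2=R(m_1-m_3)+2\ii\av{\nu e^{2\ii\psi}}.
\]
We differentiate \eqref{Wdef}. The two terms $\pm sR^2\Im m_2$ cancel, and $1-\Re m_2=2\Delta$. Hence
\begin{align*}
\dot W={}&2cR^2\Delta-sR^3\Im\big(e^{\ii\alpha}(m_1-m_3)\big)\\
&-2cR\Im n+2sR\Re\big(\bar n(m_2-1)\big)-2sR^2\Re\big(e^{\ii\alpha}\av{\nu e^{2\ii\psi}}\big).
\end{align*}
From $|e^{2\ii\psi}-1|=2|\sin\psi|$ we get $|m_2-1|\le2\sqrt\Delta$ and
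\[
|m_1-m_3|=2|\av{e^{2\ii\psi}\sin\psi}|\le2|\av{\sin\psi}|+4\Delta\le2R+4\Delta .
\]
Finally, $|n|\le\delta$ and $|\Im n|\le\delta\sqrt\Delta$.
\end{proof}

\subsection{The M\"obius flow}\label{sec:mob}
Identical oscillators move by M\"obius transformations \cite{WS,MMS}. The averaged logarithm of the Poisson kernel is a natural potential for this motion. It defines the conformal barycenter of \cite{DE}, and it was applied to identical oscillators in \cite{CEM}. We need a version with error terms.

Fix a solution of \eqref{norm} and a time $t_0$. Let a point $w$ of the unit disc and a reference angle $\vartheta$ move in the field $H(t)$ of that solution:
\[
\dot w=\tfrac12(H-\bar Hw^2),\quad w(t_0)=0;\qquad \dot\vartheta=\Im(He^{-\ii\vartheta}).
\]
We set $\zeta=e^{\ii\vartheta}$, $h+\ii k=H\bar\zeta$ and $\chi_j=\theta_j-\vartheta$. Then
\begin{equation}\label{chi}
\dot\chi_j=-h\sin\chi_j-k(1-\cos\chi_j)+\nu_j ,
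\end{equation}
so $h$ is the rate of contraction near $\vartheta$. We further set
\[
P(t,y)=\frac{1-|w|^2}{|e^{\ii y}-w|^2},\qquad \rho=\log\frac{1+|w|}{1-|w|},\qquad I(t)=\int_{t_0}^tR^2,
\]
\[
\Phi=\av{\log P(t,\theta)},\qquad \tilde\chi_j=\int_{\vartheta}^{\theta_j}P(t,y)\,dy,\qquad \eta+\ii\beta=\frac{\zeta+w}{\zeta-w}.
\]

\begin{lemma}\label{L:mob}
For $t\ge t_0$ the following assertions hold.
\begin{enumerate}
\item $\rho\le\int_{t_0}^tR$, $\ e^{-\rho}\le P\le e^\rho$, and $|\partial_y\log P|\le2e^\rho$.
\item $|\Phi-cI|\le2\delta\int_{t_0}^te^\rho$.
\item $\tilde\chi_j(t_0)=\chi_j(t_0)$ and $|\frac d{dt}\tilde\chi_j|\le\delta e^\rho$.
\item $\eta=P(t,\vartheta)=\exp\int_{t_0}^th$, $\ \dot\beta=h\beta+k$, $\ \beta(t_0)=0$, and $e^\rho\le(1+\beta^2+\eta^2)/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\frac d{dt}|w|\le\frac12R(1-|w|^2)$, that is, $\dot\rho\le R$. The bounds on $P$ follow from $1-|w|\le|e^{\ii y}-w|\le1+|w|$ and $|\partial_y\log P|\le2/|e^{\ii y}-w|$.

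(2), (3) Let $v(t,y)=\Im(He^{-\ii y})$. If $\dot y=v$ and $z=e^{\ii y}$, then
\begin{equation}\label{logs}
\frac d{dt}\log(1-|w|^2)=-\Re(\bar Hw),\qquad\frac d{dt}\log|z-w|^2=-\Re\big(\bar H(z+w)\big).
\end{equation}
Therefore $(\partial_t+v\partial_y)\log P=\Re(\bar He^{\ii y})=-\partial_yv$. Averaging over the oscillators gives
\[
\dot\Phi=\Re(\bar HZ)+\av{\nu\,\partial_y\log P}=cR^2+\av{\nu\,\partial_y\log P},
\]
which proves (2). The same identity reads $\partial_tP+\partial_y(vP)=0$. Hence $\frac d{dt}\tilde\chi_j=\nu_jP(t,\theta_j)$, which proves (3).

(4) The point $\omega=w\bar\zeta$ satisfies $2\dot\omega=h(1-\omega^2)+\ii k(1-\omega)^2$. Thus $\eta+\ii\beta=(1+\omega)/(1-\omega)$ has derivative $h(\eta+\ii\beta)+\ii k$ and initial value $1$. Moreover, $\eta=P(t,\vartheta)$ and $(1+\beta^2+\eta^2)/\eta=2\cosh\rho$.
\end{proof}

\subsection{Previous results}\label{sec:prev}
We begin with the smallest system.

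\begin{example}\label{Ex}
For $N=2$, the difference $x=\theta_1-\theta_2$ solves $\dot x=\nu_1-\nu_2-\kappa\cos\alpha\sin x$. It converges if and only if $\kappa\cos\alpha\ge D(\Omega)$. So any sufficient coupling strength must blow up as $|\alpha|\to\pi/2$, and none exists at $|\alpha|=\pi/2$ when $\nu_1\neq\nu_2$.
\end{example}

Without frustration, phase-locking from generic data was first proved in \cite{HKR}, and then made quantitative as follows.

\begin{theorem}[\cite{HR}]\label{T:HR}
Let $\alpha=0$. Complete phase-locking occurs if $R_0>0$ and $\kappa>1.6D(\Omega)/R_0^2$. It occurs for almost all initial data if $\kappa>1.6ND(\Omega)$.
\end{theorem}

The method has since been applied to the inertial Kuramoto model \cite{CDHR} and to the Winfree model \cite{Ry}, in both cases without frustration.

For $\alpha\ne0$ and nonidentical oscillators, the results of \cite{DB,HKL,LH,Zh} concern initial phases in a half circle or a shorter arc. Ha, Kim and Park \cite{HKP} extended the admissible range to certain arcs longer than a half circle. Generic initial data have been treated for identical oscillators \cite{WS,HKZ,CEM}. Those arguments use constants of motion that are lost when the frequencies differ.

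We also use a standard consequence of the center-stable manifold theorem \cite[Theorem III.7]{Sh}. The countable covering argument, which allows non-isolated equilibria, can be found in \cite{PP}.

\begin{proposition}\label{P:null}
For a smooth flow on a compact manifold, the points that converge to some equilibrium whose linearization has an eigenvalue with positive real part form a set of measure zero.
\end{proposition}

We apply it to the flow that \eqref{SK} induces on the quotient of $\mathbb T^N$ by common rotations. The equilibria of that flow are the phase-locked states.

\section{Description of main results}\label{sec:main}

Fix $|\alpha|<\pi/2$. We claim that there is a constant $C_\alpha\ge1$, depending only on $\alpha$, for which all the statements of this section hold.

\subsection{Entrainment by a majority ensemble}
Our first result permits arbitrary time dependence of the natural frequencies.

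\begin{theorem}\label{T1}
Let the $\nu_j$ be continuous functions of time, and suppose that
\begin{equation}\label{cond}
R_0>0,\qquad \kappa>C_\alpha\frac{D(\Omega)}{R_0^{3/2}} .
\end{equation}
Then the solution of \eqref{SK} has the following properties.
\begin{enumerate}
\item All phase differences are bounded: $\sup_{t\ge0}D(\Theta(t))<\infty$.
\item The indices split into a set $\cA$ with $|\cA|/N\ge\frac12+R_0/C_\alpha$ and a possibly empty set $\cB$. After $2\pi$-shifts, both $D(\Theta_\cA)$ and $D(\Theta_\cB)$ have upper limit at most $C_\alpha D(\Omega)/(\kappa R_0)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Small modifications of the model can be absorbed into the $\nu_j(t)$. For inertia and $\alpha=0$, this point of view is taken in \cite{CDHR}.

\begin{corollary}\label{Cor}
Let $m,\tau\ge0$ and $0\le\iota\le1$. Let the $\nu_j$ be constant with mean $\bar\nu$, and suppose that $|a_{jl}-1|\le\iota$ and $|\alpha_{jl}-\bar\nu\tau-\alpha|\le\iota$ for all $j,l$. Then every solution of
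\[
m\ddot\theta_j+\dot\theta_j=\nu_j+\frac\kappa N\sum_{l=1}^Na_{jl}\sin\big(\theta_l(t-\tau)-\theta_j(t)+\alpha_{jl}\big)
\]
either has bounded phase differences or satisfies
\[
\limsup_{t\to\infty}R(t)\le C\Big(\frac{D(\Omega)}\kappa+\iota+\kappa(m+\tau)\Big)^{2/3}.
\]
\end{corollary}

\begin{proof}
We may assume $D(\Omega)\le\kappa$, since otherwise the last bound is trivial. The coupling term $G_j(t)$ satisfies $|G_j|\le2\kappa$. So for large $t$ we have $|\dot\theta_j-\bar\nu|\le4\kappa$, and then $|\dot G_j|\le16\kappa^2$. If $m>0$, the function $f=m\ddot\theta_j$ solves $m\dot f+f=m\dot G_j$, so $|f|\le17m\kappa^2$ for large $t$. Thus $\Theta$ eventually solves \eqref{SK} with frequencies $\nu_j(t)$ such that
\[
|\nu_j(t)-\nu_j|\le\kappa(2\iota+4\kappa\tau+17\kappa m).
\]
If the bound on $\limsup R$ fails, we apply Theorem \ref{T1} from a late time at which $R$ exceeds it.
\end{proof}

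\subsection{Complete phase-locking I ($R_0$-dependent coupling)}
In the next two theorems the natural frequencies are constant. The first one answers (Q1).

\begin{theorem}\label{T2}
Suppose that \eqref{cond} holds.
\begin{enumerate}
\item There is exactly one phase-locked state $\Theta^*$ of diameter less than $\frac\pi2-|\alpha|$. It is exponentially stable modulo rotations.
\item The solution exhibits complete phase-locking, and $D(\dot\Theta(t))$ is at most a constant multiple of $e^{-\kappa R_0t/C_\alpha}$. The multiple may depend on the solution.
\item The limit is either $\Theta^*$ or linearly unstable. In particular, it is $\Theta^*$ for almost every initial configuration satisfying \eqref{cond}.
\end{enumerate}
\end{theorem}

\begin{remark}
1. No smallness of $\alpha$ is needed, and by Example \ref{Ex} the range of $\alpha$ cannot be extended to its endpoints.

2. The power $3/2$ is the one at which a majority of margin $R_0$ becomes stable in \cite[Section 5.3]{HR}. It also appears for the Winfree model \cite{Ry}.

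3. Our concern is $\alpha\neq0$. We make no attempt to optimize $C_\alpha$, and the value given by the proof is far larger than the constant in Theorem \ref{T:HR}.
\end{remark}

\subsection{Complete phase-locking II (coupling independent of the initial data)}
The first part of the next theorem answers (Q2). The second part removes the dependence on $N$ for typical data.

\begin{theorem}\label{T3}
The following assertions hold for every $N$ and $\Omega$.
\begin{enumerate}
\item If $\kappa>C_\alpha N^{3/4}D(\Omega)$, then the solution converges to $\Theta^*$, modulo rotations, for almost every $\Theta^0\in\mathbb T^N$.
\item If $\kappa>C_\alpha D(\Omega)$ and $\Theta^0$ is uniformly distributed on $\mathbb T^N$, then the same convergence holds with probability at least $1-C_\alpha N^{-1/8}$.
\end{enumerate}
\end{theorem}

By Example \ref{Ex}, a coupling of order $D(\Omega)$ is the natural scale in (2). From now on we work with the normalized system \eqref{norm}.

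\section{Stability of majority ensembles}\label{sec:trap}

In this section we show that a concentrated majority persists. If a fraction $p$ of the oscillators sits at $\vartheta$, the best instantaneous bound is $h\ge pc-(1-p)$. This is positive only for $p>1/(1+c)$, whereas we must handle $p$ arbitrarily close to $1/2$. We therefore estimate $h$ over time intervals. The constant $\ell=\ell(\alpha)\in(0,1/5]$ in the next definition is fixed in Lemma \ref{L:win}.

\begin{definition}
Let $0<\sigma\le1$. An index set $\cA_0$ is a \emph{$\sigma$-majority centered at $\vartheta$} if, after $2\pi$-shifts, the offsets $\chi_j=\theta_j-\vartheta$ satisfy
\[
\frac{|\cA_0|}N\ge\frac{1+\sigma}2,\qquad\max_{j\in\cA_0}|\chi_j|\le\ell,\qquad\|\chi\|:=\Big(\frac1N\sum_{j\in\cA_0}\chi_j^2\Big)^{1/2}\le\ell\sqrt\sigma .
\]
\end{definition}

\subsection{Contraction over one time interval}
We use the notation of Section \ref{sec:mob}.

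\begin{lemma}\label{L:win}
There are positive constants $\ell,\varepsilon_0,\rho_*,K$, depending only on $\alpha$, with $K\varepsilon_0\le\ell/2$ and the following property. Suppose that $\delta\le\varepsilon_0\sigma^{3/2}$ and that $\cA_0$ is a $\sigma$-majority centered at $\vartheta(t_0)$ at time $t_0$. Then there is $t_1>t_0$ such that:
\begin{enumerate}
\item $\int_{t_0}^{t_1}h=\log6$, $\ \int_{t_0}^{t_1}(\sigma+R^2)\le K$, and $\rho\le\rho_*$ on $[t_0,t_1]$.
\item $|\tilde\chi_j(t)-\chi_j(t_0)|\le K\delta/\sigma$ on $[t_0,t_1]$, for every $j$ and every $2\pi$-shift of $\theta_j$.
\item If $|\chi_j(t_0)|\le\ell$, then $|\chi_j(t_1)|\le\frac12\big(|\chi_j(t_0)|+K\delta/\sigma\big)$.
\end{enumerate}
In particular, $\cA_0$ is a $\sigma$-majority centered at $\vartheta(t_1)$ at time $t_1$.
\end{lemma}

\begin{proof}
We require $\ell\le1/5$ and $\varepsilon_0\le1/3$ from the start. Let $t_1$ be the supremum of the times up to which
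\begin{equation}\label{boot}
\eta\le6,\qquad\|\chi\|\le\sqrt\sigma,\qquad e^\rho\max_{j\in\cA_0}|\chi_j|\le\frac12,\qquad2\delta\int_{t_0}^te^\rho\le1 .
\end{equation}
All four inequalities are strict at $t_0$. In Steps 1--3 we work on $[t_0,t_1)$, and the constants there do not depend on $\ell$ or $\varepsilon_0$.

\smallskip
\noindent$\bullet$ Step 1 (a lower bound for $\int h$). Write $X+\ii Q=Z\bar\zeta=\av{e^{\ii\chi}}$, and let $S=\frac1N\sum_{j\notin\cA_0}(1+\cos\chi_j)\ge0$. Since $\cos\chi\ge1-\chi^2/2$ and $\sin^2\chi\le2(1+\cos\chi)$,
\[
X\ge\frac\sigma2+S,\qquad\av{\sin^2\chi}\le\sigma+2S\le2X .
\]
By \eqref{chi},
\[
\dot Q-k=-k\big(X+\av{\sin^2\chi}\big)-h\av{\sin\chi\cos\chi}+\av{\nu\cos\chi}.
\]
We have $|h|,|k|\le R$ and $\sigma/2\le X\le R\le1$. In particular $\delta\le R\sqrt X$, and so
\begin{equation}\label{Q}
|\dot Q-k|\le3RX+R\sqrt{2X}+\delta\le6R\sqrt X .
\end{equation}
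Since $X=ch+sk$, it follows that $ch+s\dot Q\ge X-6R\sqrt X\ge\frac12X-18R^2$. We integrate and use $|Q|\le1$:
\begin{equation}\label{eta}
c\log\eta\ge\frac12\int_{t_0}^tX-18I-2 .
\end{equation}
As $\eta\le6$, this also gives $\int_{t_0}^tX\le C(1+I)$.

\smallskip
\noindent$\bullet$ Step 2 (a bound for $\beta$). By Lemma \ref{L:mob}(4) and \eqref{Q},
\[
\frac d{dt}(\beta-Q)=h(\beta-Q)+hQ+k-\dot Q,\qquad|hQ+k-\dot Q|\le4R^2+3X .
\]
Let $\underline\eta(t)=\min_{[t_0,t]}\eta\le1$. Variation of constants yields
\begin{equation}\label{beta}
|\beta|\le1+\frac{\eta}{\underline\eta}\Big(1+4I+3\int_{t_0}^tX\Big)\le C(1+I)\frac\eta{\underline\eta}.
\end{equation}

\smallskip
\noindent$\bullet$ Step 3 (bounds for $I$, $\rho$ and $t_1$). By Lemma \ref{L:mob} and \eqref{boot},
\[
\log P(t,\theta_j)\le
\begin{cases}
\log\eta+1,&j\in\cA_0,\\
\log(1+\beta^2+\eta^2)-\log\eta,&j\notin\cA_0,
\end{cases}
\]
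and $\Phi\ge cI-1$. Because $\cA_0$ contains at least half of the oscillators, we obtain
\begin{equation}\label{I}
cI\le2+\max\{\log\eta,0\}+\tfrac12\log(1+\beta^2+\eta^2).
\end{equation}
Consider first a time at which $\eta=\underline\eta$. There \eqref{beta} and \eqref{I} give
\[
cI\le2+\tfrac12\log\big(2+C(1+I)^2\big).
\]
Hence $I\le C$ at that time, and \eqref{eta} gives $\eta\ge1/C$. Every value of $\underline\eta$ is the value of $\eta$ at such a time, so $\underline\eta\ge1/C$ throughout.

Now \eqref{beta} gives $|\beta|\le C(1+I)$ at all times. Then \eqref{I} gives $I\le C$, and Lemma \ref{L:mob}(4) gives $\rho\le\rho_*$ for a constant $\rho_*$. Finally, $\sigma(t-t_0)\le2\int_{t_0}^tX\le C$. Thus $t_1$ is finite. For a suitable constant $K$, we have $\int_{t_0}^{t_1}(\sigma+R^2)\le K$ and $\int_{t_0}^{t_1}e^\rho\le K/\sigma$. Assertion (2) now follows from Lemma \ref{L:mob}(3).

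\smallskip
\noindent$\bullet$ Step 4 (closing the argument). We choose $\ell=\frac15e^{-2\rho_*}$ and then $\varepsilon_0\le\ell/(2K)$, so that $K\delta/\sigma\le\ell\sqrt\sigma/2$. Since $|\chi_j|\le e^\rho|\tilde\chi_j|$, assertion (2) gives
\[
|\chi_j(t)|\le e^{\rho_*}\big(|\chi_j(t_0)|+K\delta/\sigma\big)\qquad\text{on }[t_0,t_1].
\]
Therefore $\|\chi\|\le0.3\sqrt\sigma$, and $e^\rho|\chi_j|\le0.3$ whenever $|\chi_j(t_0)|\le\ell$. Also, $2\delta\int_{t_0}^{t_1}e^\rho\le\ell$. So the last three inequalities in \eqref{boot} are strict at $t_1$. This forces $\eta(t_1)=6$ and proves (1).

If $|\chi_j(t_0)|\le\ell$, then $P(t_1,\cdot)\ge6/e>2$ between $\vartheta(t_1)$ and $\theta_j(t_1)$, by Lemma \ref{L:mob}(1). Hence $|\chi_j(t_1)|\le\frac12|\tilde\chi_j(t_1)|$, which proves (3). The last claim follows from (3) and the triangle inequality for $\|\cdot\|$.
\end{proof}

\subsection{Formation of two clusters}

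\begin{proposition}\label{P:trap}
Under the hypotheses of Lemma \ref{L:win},
\begin{equation}\label{avg}
\int_{t'}^th\ge\gamma\int_{t'}^t(\sigma+R^2)-C\qquad\text{for all }t\ge t'\ge t_0 .
\end{equation}
Moreover, the indices split into sets $\cA\supset\cA_0$ and $\cB$ such that, after $2\pi$-shifts:
\begin{enumerate}
\item $\limsup_{t\to\infty}|\chi_j|\le C\delta/\sigma$ for $j\in\cA$.
\item $\gamma\le\chi_j\le2\pi-\gamma$ for $j\in\cB$, and $D(\Theta_\cB)\le C\delta/\sigma$, for all $t\ge t_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We iterate Lemma \ref{L:win}, keeping the same solution $\vartheta$ and restarting $w$ from $0$ each time. This produces times $t_0<t_1<\cdots$, and $t_{n+1}-t_n\ge\log6$ because $|h|\le1$. A complete interval $[t_n,t_{n+1}]$ contributes $\log6$ to $\int h$ and at most $K$ to $\int(\sigma+R^2)$. Part of such an interval contributes at least $-2\rho_*$ to $\int h$, since $|\log\eta|\le\rho$. This proves \eqref{avg}.

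Let $\cA$ be the set of $j$ such that $\chi_j(t_n)$ is within $\ell$ of $2\pi\mathbb Z$ for some $n$. For such $j$, after a shift, Lemma \ref{L:win}(3) applies at all later steps and gives $\limsup_n|\chi_j(t_n)|\le K\delta/\sigma$. Lemma \ref{L:win}(2) then proves (1).

Suppose that some shift of $\chi_j$ satisfies $|\chi_j(t)|\le\frac12\ell e^{-\rho_*}$ at a time $t\in[t_n,t_{n+1}]$. Then $|\tilde\chi_j(t)|\le\ell/2$, so $|\chi_j(t_n)|\le\ell$ and $j\in\cA$. Hence the offsets in the complement $\cB$ stay at distance at least $\gamma$ from $2\pi\mathbb Z$.

For $j\in\cB$, the function $x_j=\cot(\chi_j/2)$ is therefore bounded by $C$, and \eqref{chi} becomes
\[
\dot x_j=hx_j+k-\tfrac12\nu_j(1+x_j^2).
\]
A difference $x=x_j-x_l$ is a bounded solution of $\dot x=hx+O(\delta)$. We integrate from $+\infty$ and use \eqref{avg}:
\[
|x(t)|\le C\delta\int_t^\infty\exp\Big(-\int_t^{t'}h\Big)dt'\le C\delta/\sigma .
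\]
Since $|\chi_j-\chi_l|\le2|x_j-x_l|$, this proves (2).
\end{proof}

\section{Complete phase-locking}\label{sec:lock}

In this section we prove Theorems \ref{T1} and \ref{T2}. The argument has four steps.
\begin{itemize}
\item Step A: A majority is present if $\Delta$ is small compared with $R$, and one forms if $R$ stays bounded below.
\item Step B: By the growth of $W$, one of these two situations occurs.
\item Step C: Along the resulting solution, the linearized flow has an exponential dichotomy.
\item Step D: The dichotomy yields convergence and identifies the limit.
\end{itemize}

\subsection{Step A (two criteria for a majority ensemble)}
Set $\varepsilon=c\ell^2/6$. The first criterion adapts \cite[Lemma 5.2]{HR}.

\begin{lemma}\label{L:maj1}
If $R>0$ and $\Delta\le\varepsilon R$, then there is a $\sigma$-majority centered at $\phi$, with $\sigma=cR/2$.
\end{lemma}

\begin{proof}
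Take $\psi_j\in[-\pi,\pi]$, and let $\cA_0=\{j:|\psi_j|\le\ell\}$ and $p=|\cA_0|/N$. For $j\notin\cA_0$ we have $1+\cos\psi_j\le\sin^2\psi_j/(1-\cos\ell)\le3\ell^{-2}\sin^2\psi_j$. Hence
\[
cR=\av{\cos\psi}\le2p-1+3\ell^{-2}\Delta\le2p-1+cR/2 .
\]
Moreover, $\|\psi\|^2\le\frac{\pi^2}4\Delta\le\ell^2\sigma$.
\end{proof}

\begin{lemma}\label{L:maj2}
For every $r\in(0,1]$ there is $\delta_r>0$, depending only on $r$ and $\alpha$, with the following property. If $\delta\le\delta_r$ and $R\ge r$ on $[t_0,\infty)$, then at some time there is a $\sigma$-majority with $\sigma=cr/2$.
\end{lemma}

\begin{proof}
Let $L=\log\big(4/\sin^2(\ell\sqrt\sigma)\big)$. Choose $T$ with $cr^2T-1\ge(L+1)/\sigma$, and then $\delta_r$ with $2\delta_rTe^T\le1$. At time $t_0+T$, Lemma \ref{L:mob} gives $\rho\ge\Phi\ge cI-1$. Since $I\ge r^2T$ and $I\ge r\int R\ge r\rho$, we get
\[
\rho\ge(L+1)/\sigma,\qquad\Phi\ge2\sigma\rho-1 .
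\]
Let $\cA_0$ be the set of oscillators within angle $\ell\sqrt\sigma$ of $\arg w$, and let $p=|\cA_0|/N$. For $j\notin\cA_0$ we have $|z_j-w|\ge\sin(\ell\sqrt\sigma)$. As $1-|w|^2\le4e^{-\rho}$, this gives $\log P(t,\theta_j)\le L-\rho$. Thus $\Phi\le(2p-1)\rho+L$, and $2p-1\ge2\sigma-(L+1)/\rho\ge\sigma$.
\end{proof}

\subsection{Step B (emergence of a majority ensemble)}

\begin{proposition}\label{P:em}
There are constants $\varepsilon_*,\gamma_*>0$, depending only on $\alpha$, such that if $R_0>0$ and $\delta\le\varepsilon_*R_0^{3/2}$, then at some time there is a $\sigma$-majority with $\sigma\ge\gamma_*R_0$.
\end{proposition}

\begin{proof}
Let $r_1=c\varepsilon/8$ and $r=\min\{R_0,r_1\}\ge r_1R_0$. For small $\varepsilon_*$ we have $\delta\le\frac{c\varepsilon}{32}(cr/2)^{3/2}$. Suppose that at some instant
\begin{equation}\label{regime}
cr/2\le R\le r_1,\qquad\Delta\ge\varepsilon R .
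\end{equation}
Then Lemma \ref{L:W} gives
\begin{equation}\label{grow}
\dot W\ge R^2\Delta\Big(2c-4R-\frac{2R}\varepsilon-\frac{6\delta}{\sqrt\varepsilon R^{3/2}}-\frac{2\delta}{\varepsilon R}\Big)\ge cR^2\Delta\ge c\varepsilon R^3 .
\end{equation}

Let $t_*\in[0,\infty]$ be the first time at which $R=0$ or $\Delta\le\varepsilon R$. Put $W_*=(1-|s|)r^2\ge c^2r^2/2$. By \eqref{Wdef}, $W(0)\ge W_*$. Also by \eqref{Wdef}, the equality $W=W_*$ implies $cr/2\le R\le r$. Before $t_*$ it therefore implies \eqref{regime} and $\dot W>0$. Hence $W\ge W_*$, and consequently $R\ge cr/2$, up to time $t_*$.

\smallskip
\noindent$\diamond$ Case 1: $t_*<\infty$. Then $R(t_*)\ge cr/2>0$, so $\Delta\le\varepsilon R$ at $t_*$. Lemma \ref{L:maj1} gives a $\sigma$-majority with $\sigma\ge c^2r_1R_0/4$.

\smallskip
\noindent$\diamond$ Case 2: $t_*=\infty$. If $R\le r_1$ for all time, then $W\to\infty$ by \eqref{grow}, which is impossible. So $R\ge r_1$ at some time. We repeat the preceding argument from that time with $r=r_1$, and find that $R\ge cr_1/2$ from then on. For small $\varepsilon_*$, Lemma \ref{L:maj2} gives a $\sigma$-majority with $\sigma=c^2r_1/4\ge c^2r_1R_0/4$.
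\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For large $C_\alpha$, condition \eqref{cond} allows us to apply Proposition \ref{P:em}, and the resulting $\sigma\ge\gamma_*R_0$ satisfies $\delta\le\varepsilon_0\sigma^{3/2}$. We start $\vartheta$ at the center of the majority and apply Proposition \ref{P:trap}. All $\chi_j$ are then bounded, which gives (1). The estimates of that proposition give (2).
\end{proof}

\subsection{Step C (dichotomy for the linearized flow)}
Now let the $\nu_j$ be constant, and keep the solution, the number $\sigma$ and the sets $\cA,\cB$ from the last proof. Put $d=\varepsilon_1\sqrt\sigma$, where the small constant $\varepsilon_1=\varepsilon_1(\alpha)$ is chosen below. If $\cB\neq\emptyset$, fix one of its members, with position $z_*$. By enlarging $C_\alpha$, we can make $\delta/\sigma^{3/2}$ as small as we like compared with $\varepsilon_1$. In particular $\delta\le\varepsilon_1\sigma$, and Proposition \ref{P:trap} provides a time $t_2$ after which
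\begin{equation}\label{tight}
|\chi_j|\le d\quad(j\in\cA),\qquad|z_j-z_*|\le d\quad(j\in\cB).
\end{equation}

We consider real solutions of the linearized equation
\begin{equation}\label{lin}
\dot u_j=\frac1N\sum_{l=1}^N\cos(\theta_l-\theta_j+\alpha)(u_l-u_j).
\end{equation}
Let $a=D(u_\cA)$ and $b=D(u_\cB)$. Let $y$ be the mean of $u$ over $\cB$ minus its mean over $\cA$. If $\cB=\emptyset$, we set $b=y=0$. In the next lemma $\gamma$ is the constant in \eqref{avg}, and we may assume $\gamma\le c$.

\begin{lemma}\label{L:dich}
Let $0\le\omega\le\gamma\sigma/4$, and let $u$ solve \eqref{lin} with $e^{-\omega t}u(t)$ bounded. Set $M(t)=\sup_{t'\ge t}e^{-\omega t'}(a+b)(t')$. Then, for $t\ge t'\ge t_2$,
\[
e^{-\omega t}|y(t)|\le CdM(t),\qquad M(t)\le Ce^{-\gamma\sigma(t-t')/2}e^{-\omega t'}a(t')+\tfrac14M(t').
\]
\end{lemma}

\begin{proof}
We treat $\cB\ne\emptyset$. If $\cB=\emptyset$, only the estimate for $a$ is needed. Let $\tilde u$ be $u$ minus its mean over $\cA$, and set
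\[
q=|\cB|/N,\qquad h_j=\Re(H\bar z_j),\qquad h_*=\Re(H\bar z_*),\qquad U=e^{\ii\alpha}\av{\tilde uz}.
\]
Then \eqref{lin} reads
\begin{equation}\label{lin2}
\dot u_j=-h_j\tilde u_j+\Re(U\bar z_j).
\end{equation}
By \eqref{tight}, $h_j=h+O(Rd)$ on $\cA$ and $h_j=h_*+O(Rd)$ on $\cB$. Since $\tilde u$ has mean zero on $\cA$ and $\tilde u-y$ has mean zero on $\cB$,
\[
U=qye^{\ii\alpha}z_*+O\big(d(a+b+|y|)\big).
\]
Moreover, $Z=(1-q)\zeta+qz_*+O(d)$ gives $h=(1-q)c+q\Re(e^{\ii\alpha}z_*\bar\zeta)+O(d)$, and hence
\[
q\Re\big(e^{\ii\alpha}z_*(\bar z_*-\bar\zeta)\big)=c-h+O(d).
\]
We subtract the equations \eqref{lin2} within $\cA$ and within $\cB$, and we also subtract their means over the two sets. For almost every $t\ge t_2$, this yields
\begin{equation}\label{three}
\begin{aligned}
\dot a&\le-(h-CRd)\,a+Cd\big(|y|+d(a+b)\big),\\
\dot b&\ge(-h_*-CRd)\,b-Cd\big(|y|+d(a+b)\big),\\
\tfrac d{dt}|y|&\ge(c-h-h_*-Cd)|y|-Cd(a+b).
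\end{aligned}
\end{equation}

Next we estimate the three rates. The chord $|z_*-\zeta|$ is bounded below by Proposition \ref{P:trap}(2). So, as in \eqref{logs},
\[
h+h_*=-\frac d{dt}\log|z_*-\zeta|^2+O(\delta),
\]
and the logarithm is bounded. Also $Rd\le\varepsilon_1(\sigma+R^2)$ and $\delta\le\varepsilon_1\sigma$. For small $\varepsilon_1$, \eqref{avg} therefore shows that the integrals of $h-CRd$ and of $-h_*-CRd$ over $[t',t]$ are at least $\frac12\gamma\sigma(t-t')-C$. The integral of $c-h-h_*-Cd$ is at least $\frac12c(t-t')-C$.

We integrate the third inequality in \eqref{three} from $+\infty$. The boundary term vanishes because $\omega\le c/4$, and we obtain $|y(t)|\le Cd\,e^{\omega t}M(t)$. The inhomogeneous terms in the first two inequalities are then at most $Cd^2e^{\omega t}M(t)$ in absolute value. We integrate the first inequality from $t'$ and the second from $+\infty$:
\[
a(t)\le Ce^{-\gamma\sigma(t-t')/2}a(t')+C\frac{d^2}\sigma e^{\omega t}M(t'),\qquad b(t)\le C\frac{d^2}\sigma e^{\omega t}M(t').
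\]
Since $d^2/\sigma=\varepsilon_1^2$, the lemma follows for small $\varepsilon_1$.
\end{proof}

\subsection{Step D (proof of Theorem \ref{T2})}

\noindent$\bullet$ Convergence. The frequency vector $u=\dot\Theta$ is a bounded solution of \eqref{lin}. Lemma \ref{L:dich} with $\omega=0$ gives $M(t+C/\sigma)\le\frac12M(t)$, and also $D(\dot\Theta)\le a+b+|y|\le CM$. So $D(\dot\Theta)$ decays exponentially, at a rate of at least $\sigma/C\ge\gamma_*R_0/C$. The phase differences therefore converge, and their limit is a phase-locked state. Returning to the original time variable gives (2).

\smallskip
\noindent$\bullet$ The case $\cB\ne\emptyset$. The coefficient matrix of \eqref{lin} converges to the Jacobian $J$ at the limit state. Suppose that $J$ has no eigenvalue with positive real part, and let $\omega=\gamma\sigma/4$. There is a norm in which $\|e^{tJ}\|\le e^{\omega t/2}$ for $t\ge0$. By Gronwall's inequality, $e^{-\omega t}u(t)$ is then bounded for every solution of \eqref{lin}.

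Take the solution for which $u(t_2)$ is the indicator vector of $\cB$, so that $a(t_2)=0$ and $y(t_2)=1$. Lemma \ref{L:dich} with $t=t'=t_2$ gives $M(t_2)=0$, and hence $y(t_2)=0$. This is a contradiction, so the limit is linearly unstable.

\smallskip
\noindent$\bullet$ The case $\cB=\emptyset$. The limit has diameter at most $2\varepsilon_1$, which we may take to be less than $\frac\pi2-|\alpha|$. On the convex set $\{D(\Theta)<\frac\pi2-|\alpha|\}$, all the numbers $\cos(\theta_l-\theta_j+\alpha)$ are positive. Let $v$ be the difference of two phase-locked states in this set. By the mean value theorem, $\sum_lp_{jl}(v_l-v_j)$ is independent of $j$, for some coefficients $p_{jl}>0$. This sum is nonpositive where $v$ is maximal and nonnegative where $v$ is minimal. So it vanishes, and $v$ is constant.

Thus the set contains at most one phase-locked state $\Theta^*$. Its Jacobian has positive off-diagonal entries and zero row sums. By the Perron--Frobenius theorem, $0$ is a simple eigenvalue and all other eigenvalues have negative real part.

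\smallskip
The initial data satisfying \eqref{cond} form a nonempty open set. By Proposition \ref{P:null}, almost all of them fall under the case $\cB=\emptyset$. In particular $\Theta^*$ exists, and (1) and (3) follow. \qed

\section{Instability of dispersed states}\label{sec:disp}

In this section we prove Theorem \ref{T3}. The system is autonomous. So by Theorem \ref{T2} and Proposition \ref{P:null}, it suffices to show that $R$ reaches, at some time, a value for which \eqref{cond} holds.

\subsection{Proof of Theorem \ref{T3}(1)}
We use the volume argument of \cite[Proposition 6.2]{HR}. The divergence of the vector field in \eqref{norm} is
\[
-\frac1N\sum_{j\ne l}\cos(\theta_l-\theta_j+\alpha)=c\,(1-NR^2).
\]
Fix $r<N^{-1/2}$ with $\kappa>C_\alpha D(\Omega)r^{-3/2}$. Let $\mathcal U\subset\mathbb T^N$ be the closed set of initial data for which $R\le r$ at all times $t\geq 0$. The time-$t$ map sends $\mathcal U$ into itself and multiplies its volume by at least $e^{c(1-Nr^2)t}$. Hence $\mathcal U$ has measure zero. Every other solution reaches $R>r$, where Theorem \ref{T2} applies. \qed

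\subsection{Proof of Theorem \ref{T3}(2)}
We follow the unstable mode of the incoherent state, which is familiar from the linear theory \cite{SK,SM}, until $R$ is of order one. We may assume that $\delta$ is small and $N$ is large, in terms of $\alpha$ only.

\smallskip
\noindent$\bullet$ The unstable mode. Let $\lambda_0=\frac12e^{\ii\alpha}$. The map $\lambda\mapsto\lambda_0\av{\lambda/(\lambda-\ii\nu)}$ sends the disc $|\lambda-\lambda_0|\le2\delta$ into itself, so it has a fixed point $\lambda$ there. Put $\mu=\Re\lambda\ge c/4$ and $\xi_j=\lambda_0/(\lambda-\ii\nu_j)$. Then
\[
\av\xi=1,\qquad|\xi_j-1|\le12\delta\le\tfrac12,\qquad\ii\nu_j\xi_j=\lambda\xi_j-\lambda_0 .
\]
Consequently $Y=\av{\xi z}$ satisfies
\begin{equation}\label{Y}
\dot Y=\lambda Y-\tfrac12\bar H\av{\xi z^2}.
\end{equation}
Let $f_j=z_j(0)e^{\ii\nu_jt}$ be the free motion, and let $V(t)=\int_0^tR$, so that $|z_j-f_j|\le V$. With $n_1=\av{(1-\xi)f}$ and $n_2=\av{\xi f^2}$, we have
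\begin{equation}\label{ZY}
|Z-Y|\le|n_1|+12\delta V,\qquad|\av{\xi z^2}|\le|n_2|+4V .
\end{equation}

\smallskip
\noindent$\bullet$ Two likely events. By independence, $\mathbb E\big(|n_k|^2+|\dot n_k|^2\big)\le C/N$ at every time, for $k=1,2$. Integrating the derivative of $e^{-\mu t/2}|n_k|^2$ from $+\infty$ gives
\[
\mathbb E\sup_{t\ge0}e^{-\mu t/2}|n_k(t)|^2\le C/N .
\]
By Markov's inequality, with probability at least $1-CN^{-1/4}$,
\begin{equation}\label{ev1}
|n_1(t)|+|n_2(t)|\le F(t):=N^{-3/8}e^{\mu t/4}\qquad\text{for all }t\ge0 .
\end{equation}
Next, $N\Re Y(0)$ is a sum of $N$ independent, centered, uniformly bounded variables, each of variance at least $1/8$. By the Berry--Esseen theorem \cite[Section XVI.5]{Fe}, its distribution function is uniformly within $CN^{-1/2}$ of that of the Gaussian with the same variance. So with probability at least $1-CN^{-1/8}$,
\begin{equation}\label{ev2}
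|Y(0)|\ge N^{-5/8}.
\end{equation}

\smallskip
\noindent$\bullet$ Growth to order one. Assume \eqref{ev1} and \eqref{ev2}, and let $r=r(\alpha)\le1$ be a small constant. We claim that $R\ge r/4$ at some time. If $|Y(0)|\ge r$, this holds at time $0$ by \eqref{ZY}. Otherwise, let $E(t)=|Y(0)|e^{\mu t}$ and define $T$ by $E(T)=r$.

As long as $t\le T$ and $|Y|\le2E$, \eqref{ZY} gives $\dot V\le2E+F+12\delta V$. For $12\delta\le\mu/8$, it follows that $V+R\le C(E+F)$. Then \eqref{Y}, \eqref{ZY} and \eqref{ev2} yield
\begin{align*}
|e^{-\lambda t}Y(t)-Y(0)|&\le C\int_0^te^{-\mu t'}(E^2+F^2)\,dt'\\
&\le Cr|Y(0)|+CN^{-3/4}\le C(r+N^{-1/8})|Y(0)| .
\end{align*}
For small $r$ and large $N$, the right-hand side is at most $\frac12|Y(0)|$. By continuity, the estimate holds on all of $[0,T]$, and so $|Y(T)|\ge r/2$. By \eqref{ev2}, $F(T)\le N^{-3/8}N^{5/32}=N^{-7/32}$. Hence
\[
R(T)\ge\frac r2-F(T)-C\delta\big(r+F(T)\big)\ge\frac r4 ,
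\]
which proves the claim. Since $r$ depends only on $\alpha$, Theorem \ref{T2} applies from this time once $D(\Omega)/\kappa$ is small in terms of $\alpha$. \qed

\section{Conclusion}\label{sec:concl}

We have shown that generic phase-locking at large coupling persists for every attractive frustration, although the gradient structure does not. A solution passes through the following stages:
\begin{gather*}
\text{generic data}\ \Longrightarrow\ \text{positive order parameter}\ \Longrightarrow\ \text{majority ensemble}\\
\Longrightarrow\ \text{at most two clusters}\ \Longrightarrow\ \text{phase-locked state}.
\end{gather*}
For almost every such solution the second cluster is empty, and the limit is $\Theta^*$.

Several quantitative questions remain for $\alpha\ne0$. Our constant $C_\alpha$ grows very rapidly as $|\alpha|\to\pi/2$, while Example \ref{Ex} only forces growth like $1/\cos\alpha$. We have not determined whether the powers $R_0^{-3/2}$ and $N^{3/4}$ can be lowered. Finally, Corollary \ref{Cor} covers only networks close to uniform all-to-all coupling, since the M\"obius flow requires all oscillators to feel nearly the same field.

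\end{document}
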